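\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Tb}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\uR}{\underline{\mathbb R}}
\newcommand{\uT}{\underline{\mathbb T}}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\gf}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}
\newcommand{\lf}{\mathfrak l}
\newcommand{\qf}{\mathfrak q}
\newcommand{\rf}{\mathfrak r}
\newcommand{\ssf}{\mathfrak s}
\newcommand{\tf}{\mathfrak t}
\newcommand{\wf}{\mathfrak w}
\newcommand{\tQ}{\widetilde Q}
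\newcommand{\Ex}{{\textstyle\bigwedge}}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Nonabelian T-duality without the equivariance hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daenzer's groupoid construction dualizes a gerbe on a principal $G/N$-bundle if the gerbe is $G$-equivariant, and it preserves twisted $K$-theory if $G$ is a simply connected solvable Lie group. We determine how far both hypotheses can be removed. For each connected Lie group $Q$ we construct a single Lie group $G$ with $G/N=Q$ which dualizes every gerbe on a proper $Q$-space that any locally compact group can dualize. These gerbes are characterized by a linear condition along the orbits, and for solvable $Q$ the condition is empty. In particular every $H$-flux on a principal torus bundle, even one that is nontrivial on the fibers, has a canonical T-dual given by an associative $C^*$-algebra. We also show that dualizing by a connected Lie group preserves $K$-theory for all bundles if and only if the group is contractible.
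\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Topological T-duality replaces a principal bundle carrying a $U(1)$-gerbe by a second object over the same base. The bundle and the gerbe can be recovered from this object, and the two sides have the same twisted $K$-theory. In string theory the gerbe is the $H$-flux and the $K$-groups contain the D-brane charges.

Whether a dual exists depends on the gerbe. For a bundle with structure group a torus $T=V/\Lambda$, Mathai and Rosenberg \cite{MR1,MR2} lift the action of $V$ to a continuous trace algebra and form the crossed product. They prove that a lift exists exactly when the gerbe is trivial on the fibers \cite[Theorem 2.2]{MR2}; in general it is not unique. The same condition on the fibers is imposed in \cite{NW}, and a stronger one in \cite{BRS}. For the remaining gerbes, Bouwknegt, Hannabuss and Mathai \cite{BHM1} propose a field of nonassociative tori as the dual. This is not a $C^*$-algebra in the usual sense, and steps towards a Thom isomorphism for it are taken in \cite{BHM2}. In another direction, Daenzer \cite{D} extended the crossed product method to nonabelian structure groups $Q=G/N$ and to bases which are stacks. His dual is a $U(1)$-gerbe on an $N$-gerbe. It exists when the original gerbe is $G$-equivariant, and he proves that it has the right $K$-theory when $G$ is a simply connected solvable Lie group.

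A principal bundle determines $Q$, but it does not determine $G$. In this paper we use that freedom to remove the equivariance hypothesis, and we find the cases in which it cannot be removed. The results are as follows.

\begin{itemize}
\item If $Q$ is connected and solvable, then \emph{every} gerbe on a principal $Q$-bundle has a dual in Daenzer's sense, with an isomorphism of twisted $K$-theory. The same holds on any proper $Q$-space, so the action need not be free. Corollary \ref{C:all} lists all connected Lie groups with this property.

\item For an arbitrary connected Lie group $Q$ there is a necessary and sufficient condition (Theorem \ref{T:main}). Let $\lf$ be the Lie algebra of a maximal compact subgroup, and let $\ssf$ be a Levi subalgebra normalized by that subgroup. Along each orbit, a gerbe determines an invariant $3$-form $h$ on $\lf$. The gerbe can be dualized by some locally compact group if and only if
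\[ h(\lf\cap\ssf,\ \lf\cap\ssf,\ \lf)=0 \]
for every orbit. One Lie group $G$, depending only on $Q$, dualizes all such gerbes.

\item Let $G$ be a connected Lie group and $N$ a closed normal subgroup. The duality for $(G,N)$ preserves $K$-theory for all inputs if and only if $G$ is contractible (Theorem \ref{T:K}).

\item For tori the dual can be chosen canonically. All the Mathai--Rosenberg lifts of a given gerbe, when there are any, induce this one dual (Theorem \ref{T:canonical}).

\item A gerbe on a torus bundle over an arbitrary groupoid has a T-dual if and only if its class is translation invariant (Theorem \ref{T:stack}).
\end{itemize}

The construction has three steps.
\begin{enumerate}
\item We express the obstruction to equivariance as a real cohomology class of degree three, and show by averaging that it can be tested on single orbits.
\item On an orbit, the obstruction for the universal cover of $Q$ is a sum of cup products of three homomorphisms $\pi_1Q\to\Rb$.
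\item We build an extension of Heisenberg type on which enough products of \emph{two} such homomorphisms become coboundaries. For the torus $V/\Lambda$ it is the free two-step nilpotent group on $V$.
\end{enumerate}

Killing a cohomology class by passing to an extension is an old idea. For Lie algebras it is the effacement studied by Hochschild \cite{Ho1} (see also \cite{Car}), where the Levi factor is again the obstacle, and for finite groups it is used in \cite{WWW} to remove anomalies. Two-step nilpotent groups occur in the doubled description of $H$-flux in physics \cite{HR}, and discrete ones describe families of noncommutative tori in \cite{MR2,ENO}. The obstruction class of Section \ref{S:obstruction} is a version of the one in \cite{CKRW,MR1}. The positive statements about $K$-theory are short deductions from known cases of the Baum--Connes conjecture; what we add there is the converse.

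\section{Groupoids, gerbes and duals}\label{S:setup}

All groups, spaces and groupoids are second countable, locally compact and Hausdorff, and groupoids carry Haar systems. We write $\Tb=U(1)$ and $\ee(t)=e^{2\pi it}$.

Throughout, $Q$ is a connected Lie group. A \textbf{$Q$-groupoid} is a groupoid $\Hc$ with a continuous action of $Q$ by automorphisms preserving the Haar system. An \textbf{extension} of $Q$ is a continuous surjective homomorphism $G\to Q$. It is automatically open, and we call its kernel $N$. The group $G$ acts on $\Hc$ through $Q$, and the crossed product $G\ltimes\Hc$ has arrows $G\times\Hc_1$ and multiplication
\[ (g,\gamma)(g',\gamma')=(gg',\gamma\cdot g\gamma'). \]

By a \textbf{gerbe} on $\Hc$ we mean a class $\sigma$ in the Brauer group $\Br(\Hc)$ of \cite{KMRW}. It is represented by a bundle of compact operators over $\Hc_0$ with an action of $\Hc$. We write $C^*(\Hc,\sigma)$ for the crossed product of this bundle by $\Hc$, and $K^*(\Hc,\sigma)$ for its $K$-theory.

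\begin{defn}\label{D:dual}
Let $G$ be an extension of $Q$. A gerbe $\sigma$ on a $Q$-groupoid $\Hc$ is \textbf{$G$-equivariant} if it is the restriction of some $\tau\in\Br(G\ltimes\Hc)$. The pair $(G\ltimes\Hc,\tau)$ is then a \textbf{dual} of $(\Hc,\sigma)$. It is a \textbf{T-dual} if moreover $K^*(\Hc,\sigma)\simeq K^{*+d}(G\ltimes\Hc,\tau)$ for some $d$.
\end{defn}

This is the duality of \cite[\S\S14--15]{D}. When $\Hc$ is the generalized principal bundle $Q\rtimes_\rho\Gc$ of a homomorphism $\rho:\Gc\to Q$, the groupoid $G\ltimes\Hc$ is Morita equivalent to the $N$-gerbe $G\times_{Q,\rho}\Gc$ over the base $\Gc$, and nonabelian Takai duality recovers $(\Hc,\sigma)$ from the dual. Every $Q$-groupoid is equivariantly Morita equivalent to such a bundle \cite[\S13]{D}. For instance a proper $Q$-space $P$ is a principal bundle over the stack $[P/Q]$. A bundle representing $\tau$ gives an action of $G$ on $A=C^*(\Hc,\sigma)$, and
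\begin{equation}\label{E:crossed}
C^*(G\ltimes\Hc,\tau)\simeq A\rtimes G.
\end{equation}

Cohomology of a groupoid will mean sheaf cohomology of its nerve. The coefficients will be $\Zb$ or the sheaves $\uR$ and $\uT$ of continuous functions. By \cite[Theorem 1.1]{Tu} this cohomology is Morita invariant and $H^2(\Hc;\uT)=\Br(\Hc)$. Since $\uR$ is fine, $H^*(\Hc;\uR)$ is computed by continuous groupoid cochains. There is an exact sequence
\begin{equation}\label{E:exp}
H^2(\Hc;\Zb)\to H^2(\Hc;\uR)\xrightarrow{\ \ee\ }\Br(\Hc)\to H^3(\Hc;\Zb)\to H^3(\Hc;\uR).
\end{equation}
On a space $P$ it identifies gerbes with their Dixmier--Douady classes $H\in H^3(P;\Zb)$.

We always let $Q$ act on itself by left translation. For a Lie extension $G$, the inclusion of the isotropy group $N$ in $G\ltimes Q$ is a Morita equivalence, and we use it to identify their cohomology.

We will need one consequence of the local splitting theorem of Iwasawa and Glu\v{s}kov (see \cite{HM}). The theorem says that an almost connected group is, near the identity, the direct product of a local Lie group and a compact subgroup which can be taken arbitrarily small.

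\begin{lem}\label{L:Lie}
A gerbe which is equivariant for some extension of $Q$ is equivariant for a simply connected Lie extension.
\end{lem}
\begin{proof}
The given extension $G$ has an open almost connected subgroup. Apply the splitting theorem to it. Since $Q$ has no small subgroups, the compact factor can be taken inside $N$. The local Lie factor gives a homomorphism $G'\to G$ from a simply connected Lie group such that $G'\to Q$ is open, hence surjective. Now pull $\tau$ back to $G'\ltimes\Hc$.
\end{proof}

\section{The obstruction to equivariance}\label{S:obstruction}

In this section we reduce the question of equivariance to the case of one orbit. We identify the $n$-th space of the nerve of $G\ltimes\Hc$ with $G^n\times\Hc_n$. The zeroth face of $(g_1,\dots,g_n;\gamma)$ is then $(g_2,\dots,g_n;g_1^{-1}d_0\gamma)$, and the other faces are taken separately in the two factors.

\begin{lem}\label{L:integral}
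Let $G$ be a simply connected Lie group.
\begin{enumerate}
\item If $G$ is contractible and $\Hc$ is a $G$-groupoid, then the restriction map $H^*(G\ltimes\Hc;\Zb)\to H^*(\Hc;\Zb)$ is an isomorphism.
\item If $P$ is a $G$-space, then $H^3(G\ltimes P;\Zb)\to H^3(P;\Zb)$ is injective. Its image consists of the classes whose pullback along every orbit map $G\to P$ is zero.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the inclusion of nerves is a homotopy equivalence in each degree.

For (2), use the spectral sequence $E_1^{pq}=H^q(G^p\times P;\Zb)$. The group $G$ is $2$-connected and retracts onto a compact subgroup. Hence $H^q(G^p\times P;\Zb)=H^q(P;\Zb)$ for $q\le2$, and a class in $H^3(G\times P;\Zb)$ is zero if it vanishes on $\{e\}\times P$ and on every $G\times\{x\}$. In the rows $q\leq 2$ all face maps induce the identity, so $E_2^{pq}=0$ there for $p>0$. Thus $H^3(G\ltimes P;\Zb)=E_2^{0,3}$. This is the group of classes on $P$ whose pullbacks by the action and by the projection $G\times P\to P$ agree. The two pullbacks always agree on $\{e\}\times P$, and on $G\times\{x\}$ their difference is the pullback by the orbit map of $x$.
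\end{proof}

Suppose an integral class $H$ has a lift to $G\ltimes\Hc$, in either situation of the lemma. We write
\[ o_G(H)\in H^*(G\ltimes\Hc;\uR) \]
for the image of the lift. Since lifts are unique, $o_G$ is natural for equivariant maps and for homomorphisms of the acting group. By \eqref{E:exp}, a gerbe $H$ on a space is $G$-equivariant if and only if it lifts and $o_G(H)=0$.

For a $Q$-groupoid $\Hc$, let $Q\times\Hc$ be the product with the space $Q$, with $Q$ acting on the first factor only. The action map $a:Q\times\Hc\to\Hc$ is then equivariant.

\begin{lem}\label{L:average}
Let $G$ be an extension of $Q$. Suppose that $Q$ is compact, or that $\Hc=P$ is a proper $Q$-space. Then
\[ a^*:H^*(G\ltimes\Hc;\uR)\to H^*(G\ltimes(Q\times\Hc);\uR) \]
is injective. In the second case, a class is zero as soon as its pullback to $G\ltimes(Q\times U)$ is zero for every $U$ in some open cover of $P$.
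\end{lem}
\begin{proof}
In the first case normalize Haar measure and put $\kappa=1$. In the second case let $\kappa$ be a cutoff function. That is, $\kappa:P\to[0,\infty)$ is continuous, its support meets the saturation of each compact set in a compact set, and $\int_Q\kappa(q^{-1}p)\,dq=1$ for all $p$, where $dq$ is left Haar measure. For a continuous cochain $f$ on $G\ltimes(Q\times\Hc)$ set
\[ (If)(g_1,\dots,g_n;\gamma)=\int_Q f(g_1,\dots,g_n;q,q^{-1}\gamma)\,\kappa(q^{-1}\gamma)\,dq. \]
The substitution $q\mapsto g_1q$ shows that $I$ commutes with the zeroth face, and it clearly commutes with the others. So $I$ is a chain map, and $Ia^*$ is the identity.

The differential on the cochains of $G\ltimes(Q\times P)$ is $C(P)$-linear. Local primitives can therefore be glued with a partition of unity on $P$, which gives the last statement.
\end{proof}

For $H\in H^3(P;\Zb)$ and $p\in P$, let $H_p\in H^3(Q;\Zb)$ be the pullback of $H$ by $q\mapsto qp$. On a principal bundle this is the restriction to a fiber. The group $Q$ retracts onto a compact subgroup, so by continuity of sheaf cohomology $p$ has a neighborhood $U$ with
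\begin{equation}\label{E:local}
a^*H=\pr_Q^*H_p\quad\text{on } Q\times U.
\end{equation}
In particular $H_p$ is locally constant in $p$.

\begin{prop}[\textbf{Equivariance is decided on orbits}]\label{P:orbit}
Let $G$ be a simply connected Lie extension of $Q$ and let $P$ be a proper $Q$-space. A gerbe $H$ on $P$ is $G$-equivariant if and only if every $H_p$ is.
\end{prop}
\begin{proof}
Equivariance passes to pullbacks by equivariant maps. Conversely, suppose every $H_p$ is equivariant. By Lemma \ref{L:integral}(2) each $H_p$ pulls back to zero on $G$, so by the same lemma $H$ lifts. By \eqref{E:local}, the pullback of $o_G(H)$ to $G\ltimes(Q\times U)$ is $\pr_Q^*o_G(H_p)=0$. Lemma \ref{L:average} gives $o_G(H)=0$.
\end{proof}

\section{An extension that kills cup products}\label{S:group}

We first fix some structure on $Q$. Let $L$ be a maximal compact subgroup and let $\tf$ be the center of its Lie algebra, so that $\lf=[\lf,\lf]\oplus\tf$. By Mostow \cite{Mos} there is a Levi decomposition $\qf=\ssf\ltimes\rf$ in which the semisimple subalgebra $\ssf$ is $\Ad L$-invariant. Put
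\[ \wf=\tf\cap\ssf. \]
Write $x\in\lf$ as $x_\ssf+x_\rf$. Invariance of $\ssf$ gives
\begin{equation}\label{E:commute}
[x_\rf,\ssf]\subset\ssf\cap\rf=0.
\end{equation}
Hence $x\mapsto x_\rf$ is a homomorphism from $\lf$ to a solvable algebra. It kills $[\lf,\lf]$, and so
\begin{equation}\label{E:ls}
\lf\cap\ssf=[\lf,\lf]\oplus\wf.
\end{equation}
On $\ssf$ the operator $\ad x_\ssf$ equals $\ad x$, which is semisimple. Therefore \emph{$x_\ssf$ acts semisimply in every finite dimensional representation of $\ssf$}.

Let $\tQ$ be the universal cover of $Q$ and let $\Lambda\subset\tQ$ be the kernel of the covering. The preimage of $L$ is a deformation retract of $\tQ$. It has the form $L'\times\tf$, where $L'$ is the compact simply connected group with Lie algebra $[\lf,\lf]$. The group $\Gamma=\Lambda\cap\tf$ has finite index in $\Lambda$ and is a lattice in $\tf$. Thus
\[ \Hom(\Lambda,\Rb)=\tf^*,\qquad H^*(\Lambda;\Rb)=\Ex^*\tf^*. \]
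Real cohomology classes of $Q$ are represented uniquely by bi-invariant forms on $L$. A semisimple algebra has no invariant $1$-forms or $2$-forms, so
\[ H^3(Q;\Rb)=\big(\Ex^3[\lf,\lf]^*\big)^L\oplus\Ex^3\tf^*. \]
We call the element $h$ of this space determined by $\xi\in H^3(Q;\Zb)$ the \textbf{form} of $\xi$.

\begin{lem}\label{L:cover}
A class $\xi\in H^3(Q;\Zb)$ lifts to $\tQ\ltimes Q$ if and only if its form $h$ lies in $\Ex^3\tf^*$. In that case $o_{\tQ}(\xi)=h$ in $H^3(\Lambda;\Rb)$.
\end{lem}
\begin{proof}
The group $H^3(\tQ;\Zb)=H^3(L';\Zb)$ is torsion free, so the first statement follows from Lemma \ref{L:integral}(2). The restriction map $H^*(\Lambda;\Zb)=H^*(\tQ\ltimes Q;\Zb)\to H^*(Q;\Zb)$ is induced by the classifying map of the universal cover. It is a ring homomorphism, and we fix signs so that over $\Rb$ it is the identity of $\tf^*$ in degree one. Over $\Rb$ it is therefore the inclusion of $\Ex^*\tf^*$.
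\end{proof}

The next lemma supplies the homomorphisms whose cup products we shall kill.

\begin{lem}\label{L:cocycle}
There exist a finite dimensional real representation $E$ of $Q$ and a smooth map $c:\tQ\to E$ satisfying $c(gg')=c(g)+g\,c(g')$, such that
\[ \{\ \ell\circ c|_\Lambda\ :\ \ell\in E^*\ \}=\wf^\perp\subset\tf^*. \]
\end{lem}
\begin{proof}
Let $\theta_1$ be a faithful finite dimensional representation of $\qf$, which exists by Ado's theorem. Let $\theta_2$ be a faithful representation of $\qf/[\qf,\qf]$ by nilpotent matrices, and put $\theta=\theta_1\oplus\theta_2$. For $x\in\tf$ let $\nu(x)$ be the nilpotent part of $\theta(x)$. These operators commute, so $\nu$ is linear.

We claim that $\ker\nu=\wf$. Elements of $\wf$ act semisimply, as noted above. Conversely, suppose that $\theta(x)$ is semisimple. By \eqref{E:commute} it commutes with the semisimple operator $\theta(x_\ssf)$, so $\theta(x_\rf)$ is semisimple. This forces $\theta_2(x_\rf)=0$, that is, $x_\rf\in\rf\cap[\qf,\qf]$. Elements of $\rf\cap[\qf,\qf]$ act nilpotently in every finite dimensional representation \cite[Ch.~I, \S5.3]{Bou}. Hence $\theta(x_\rf)=0$ and $x\in\ssf$, which proves the claim.

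Integrate $\theta$ to a representation $\Theta$ of $\tQ$, and let $B$ be the real Zariski closure of its image. By \cite{Mos} we have $B=U\rtimes M$, where $U$ is the unipotent radical and every fully reducible subgroup of $B$ is conjugate into $M$. Define
\[ f:\tQ\to\operatorname{Lie}(U),\qquad f(g)=\log u\quad\text{when }\Theta(g)=um,\ u\in U,\ m\in M. \]
For $\lambda\in\Lambda$ the element $\Theta(\lambda)$ is central in $B$, and so are its Jordan components $\lambda_u$ and $\lambda_s$. A central unipotent element lies in $U$, and a central semisimple element lies in $M$. Thus $\Theta(\lambda g)=(\lambda_uu)(\lambda_sm)$, and
\begin{equation}\label{E:f}
f(\lambda g)=f(\lambda)+f(g),\qquad f(\lambda)=\log\lambda_u.
\end{equation}
In particular $f=\nu$ on $\Gamma$.

Put $(R_gf)(y)=f(yg)$ and $c(g)=R_gf-f$, and let $E$ be the span of the functions $c(g)$. The components of $f$ come from regular functions on $B$, so $E$ is finite dimensional. We have $c(gg')=c(g)+R_gc(g')$, so $E$ is invariant under $R$. By \eqref{E:f} the elements of $E$ are $\Lambda$-invariant functions, so $E$ is a representation of $Q$. Also by \eqref{E:f}, $c(\lambda)$ is the constant function $f(\lambda)$. The linear map $\tf\to E$ extending $c|_\Gamma$ therefore has kernel $\ker\nu=\wf$, and the image of its transpose is $\wf^\perp$.
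\end{proof}

\begin{defn}\label{D:group}
Fix $(E,c)$ as in Lemma \ref{L:cocycle}. Let $G_Q$ be the manifold $\Ex^2E\times\tQ$ with multiplication
\[ (b,g)(b',g')=\big(b+gb'+\tfrac12\,c(g)\wedge g\,c(g'),\ gg'\big). \]
\end{defn}

The term $c(g)\wedge g\,c(g')$ is the cup square of a $1$-cocycle, hence a $2$-cocycle. So $G_Q$ is a simply connected Lie group. It is an extension of $Q$ with kernel $N=\Ex^2E\times\Lambda$. It is homotopy equivalent to $L'$, so it is contractible exactly when $L$ is a torus. It is solvable if $Q$ is.

\begin{example}\label{X:torus}
For a torus $T=V/\Lambda$ we take $E=V$ with the trivial action, and $c$ the identity. Then $G_T=\Ex^2V\times V$ is the free two-step nilpotent group,
\[ (b,v)(b',v')=(b+b'+\tfrac12v\wedge v',\ v+v'). \]
\end{example}

\begin{lem}\label{L:kill}
For $\alpha,\alpha'\in\wf^\perp\subset H^1(\Lambda;\Rb)$, the pullback of $\alpha\cup\alpha'$ to $H^2(N;\uR)$ is zero.
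\end{lem}
\begin{proof}
Write $\alpha=\ell\circ c$ and $\alpha'=\ell'\circ c$ on $\Lambda$, and define a continuous cochain on $N$ by $\beta(b,\lambda)=-(\ell\wedge\ell')(b)$. Since $\Lambda$ acts trivially on $E$,
\[ \delta\beta\big((b,\lambda),(b',\lambda')\big)=\tfrac12\big(\alpha(\lambda)\alpha'(\lambda')-\alpha'(\lambda)\alpha(\lambda')\big). \]
By graded commutativity the right side represents $\alpha\cup\alpha'$.
\end{proof}

\section{Existence of nonabelian duals}\label{S:existence}

\begin{thm}[\textbf{Existence of duals}]\label{T:main}
Let $Q$ be a connected Lie group, $P$ a proper $Q$-space, and $H\in H^3(P;\Zb)$. Let $h_p$ be the form of $H_p$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(P,H)$ has a dual, that is, $H$ is equivariant for some extension of $Q$.
\item[(b)] $H$ is $G_Q$-equivariant.
\item[(c)] $h_p(x,y,z)=0$ for all $p\in P$, all $x,y\in\lf\cap\ssf$ and all $z\in\lf$.
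\end{enumerate}
\end{thm}
\begin{proof}
Clearly (b) implies (a). For the other two implications, Lemma \ref{L:Lie} and Proposition \ref{P:orbit} allow us to assume that $P=Q$. Write $\xi$ for the gerbe and $h$ for its form. By \eqref{E:ls}, condition (c) says that
\begin{equation}\label{E:c}
h\in\Ex^3\tf^*\quad\text{and}\quad h(\wf,\wf,\tf)=0.
\end{equation}

\emph{(c) implies (b).} Extend a basis of $\wf^\perp$ to a basis of $\tf^*$. By \eqref{E:c}, every monomial in $h$ has at least two factors from $\wf^\perp$. By Lemma \ref{L:cover} and naturality, $\xi$ lifts to $G_Q\ltimes Q$, and $o_{G_Q}(\xi)$ is the pullback of $h\in H^3(\Lambda;\Rb)$ to $H^3(N;\uR)$. Each monomial pulls back to zero by Lemma \ref{L:kill}.

\emph{(a) implies (c).} Let $\xi$ be equivariant for a simply connected Lie extension $G$. By Levi's theorem there is a homomorphism $\ssf\to\gf$, written $x\mapsto x'$, which lifts the inclusion $\ssf\subset\qf$. Since $[\lf,\lf]\subset\ssf$, the map $L'\to Q$ factors through $G$. The class $\xi$ vanishes on $G$ by Lemma \ref{L:integral}(2), so it vanishes on $L'$. Thus $h\in\Ex^3\tf^*$.

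Let $x,y\in\wf$ and $z\in\tf$. The operators $\ad x'$ and $\ad y'$ on $\gf$ commute and are semisimple. Their common kernel therefore maps onto the common kernel of $\ad x$ and $\ad y$ on $\qf$. So $z$ has a lift $z'\in\gf$ commuting with $x'$ and $y'$. Define $\phi:\Rb^3\to\tf$ by sending the standard basis to $x,y,z$. The elements $x',y',z'$ give a homomorphism $\Rb^3\to G$ covering $\exp\circ\,\phi$. Hence the restriction $\xi_0$ of $\xi$ to the torus $T_0=\tf/\Gamma\subset Q$ is $\Rb^3$-equivariant, and $o_{\Rb^3}(\xi_0)=0$.

On the other hand, consider the cocycle
\[ (v_1,v_2,v_3;t)\longmapsto\tfrac16h(v_1,v_2,v_3) \]
on $\tf\ltimes T_0$. Its restriction to the isotropy group $\Gamma$ represents $h$, so by Lemma \ref{L:cover}, applied to $T_0$, it represents $o_\tf(\xi_0)$. Its pullback $\frac16\phi^*h$ is thus a coboundary on $\Rb^3\ltimes T_0$. Integrating a primitive over $T_0$, we find that $\phi^*h$ is a coboundary on the group $\Rb^3$ with trivial coefficients. The antisymmetrization of a coboundary on an abelian group is zero. Hence $\phi^*h=0$, that is, $h(x,y,z)=0$.
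\end{proof}

\begin{rem}
By Proposition \ref{P:orbit} and Lemma \ref{L:cover}, $H$ is $\tQ$-equivariant if and only if every $h_p$ is zero. For principal torus bundles this recovers \cite[Theorem 2.2]{MR2}. For tori, and for all solvable $Q$, we have $\ssf=0$, and condition (c) is empty.
\end{rem}

\section{The K-theory isomorphism}\label{S:K}

Let $G$ be a connected Lie group, $K$ a maximal compact subgroup, and $d=\dim G/K$. Let $\widehat K$ be the extension of $K$ by $\{\pm1\}$ obtained by pulling back the spin cover along $K\to SO(\gf/\kf)$. For a separable $G$-$C^*$-algebra $A$, let $K_*^{\widehat K}(A)^-$ be the summand of equivariant $K$-theory on which $-1$ acts by $-1$. It equals $K_*^K(A)$ if $K$ is simply connected. The Baum--Connes assembly map takes the form
\begin{equation}\label{E:mu}
\mu:K_*^{\widehat K}(A)^-\longrightarrow K_{*+d}(A\rtimes G).
\end{equation}
By Kasparov \cite{Kas} it is injective, for the full and for the reduced crossed product.

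\begin{thm}[\textbf{Range of the $K$-theory isomorphism}]\label{T:K}
Let $G$ be a connected Lie extension of $Q$.
\begin{enumerate}
\item If $G$ is contractible, then every dual $(G\ltimes\Hc,\tau)$ of a gerbe $\sigma$ on a $Q$-groupoid $\Hc$ satisfies
\[ K^*(\Hc,\sigma)\simeq K^{*+\dim G}(G\ltimes\Hc,\tau). \]
\item If $G$ is not contractible, there is a principal $Q$-bundle $P\to\CP^m$, for some $m\geq0$, such that the total rank of $K^*(G\ltimes P)$ is greater than that of $K^*(P)$. Here both gerbes are trivial, and either crossed product may be used.
\item If $G$ is simply connected and $P$ is a principal $Q$-bundle over a locally finite, finite dimensional simplicial complex, then every dual of a gerbe $H$ on $P$ satisfies $K^K_*(A)\simeq K_{*+d}(A\rtimes_rG)$, where $A=C^*(P,H)$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Write $G=R\rtimes S$, with $R$ solvable and $S$ semisimple, both simply connected. Each simple factor of $S$ is contractible, so it is the universal cover $S_0$ of $SL_2(\Rb)$. By \eqref{E:crossed} and iteration of crossed products, it suffices to prove $K_*(A)\simeq K_{*+\dim F}(A\rtimes F)$ for $F=\Rb$ and $F=S_0$ and every separable $F$-algebra $A$. For $\Rb$ this is Connes' theorem \cite{Con}. The group $S_0$ has the Haagerup property \cite[Ch.~4]{CCJJV}, so \eqref{E:mu} is an isomorphism for all $A$ and both crossed products by Higson and Kasparov \cite{HK}. The maximal compact subgroup of $S_0$ is trivial, so this is the required statement.

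(2) The group $K$ is connected and nontrivial, so there is a nontrivial homomorphism $j:\Tb\to\widehat K$. Take $L$ to contain the image of $K$ in $Q$, and let $\bar\jmath:\Tb\to L$ be the composite. Fix a nonzero finite dimensional representation $\Delta$ of $\widehat K$ on which $-1$ acts by $-1$. By \cite[Theorem XV.3.1]{Ho2} there is a real representation $W$ of $L$ and a diffeomorphism
\[ L\times W\to Q,\qquad (l,w)\mapsto l\,\epsilon(w),\qquad\text{with }\ \epsilon(lw)=l\,\epsilon(w)\,l^{-1}. \]
Since \eqref{E:mu} is injective, it is enough to bound the rank of $K^*_{\widehat K}(P)^-$ from below.

Suppose first that $\bar\jmath$ is trivial. Take $m=0$ and $P=Q$, so that $K^*(P)$ has finite rank. Up to a shift, $K^*_{\widehat K}(P)^-=K^*_{\widehat K}(L)^-$. The point $e\in L$ is fixed by $\Tb$, so there is a restriction map $K^0_{\widehat K}(L)\to R(\Tb)=\Zb[t,t^{-1}]$. If $\varrho$ is a faithful representation of $K$, then $j^*\varrho$ is a nonconstant Laurent polynomial. The classes $\Delta\otimes\varrho^{\otimes k}$, $k\ge0$, thus have linearly independent restrictions, and the rank is infinite.

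Suppose now that $\bar\jmath$ is nontrivial. Put
\[ P_m=Q\times_\Tb S^{2m+1},\qquad M_m=L\times_\Tb S^{2m+1}, \]
where $[q\bar\jmath(t),s]=[q,ts]$. As an $L$-space, $P_m$ is the pullback to $M_m$ of the vector bundle $W\times_\Tb S^{2m+1}$ over $\CP^m$. A real representation of $\Tb$ is the sum of a complex one and a trivial one. By the Thom isomorphism we may therefore replace $P_m$ by $M_m$, both in $K^*$ and in $K^*_{\widehat K}(\,\cdot\,)^-$.

The space $M_m$ fibers over $L/\bar\jmath(\Tb)$, with connected structure group and with a lens space as fiber. So the rank of $K^*(M_m)$ is at most $2\dim H^*(L/\bar\jmath(\Tb);\mathbb Q)$, whatever $m$ is.

The map $s\mapsto[e,s]$ from $S^{2m+1}$ to $M_m$ is equivariant with respect to $j$, and gives
\[ K^0_{\widehat K}(M_m)\to K^0_\Tb(S^{2m+1})=K^0(\CP^m). \]
Let $\mathcal O$ denote the hyperplane bundle on $\CP^m$, and also its pullback to $M_m$. The class $\Delta\otimes\mathcal O^k$ is sent to $\Delta'\otimes\mathcal O^k$, where $\Delta'$ is a bundle of positive rank, and hence a unit in $K^0(\CP^m)\otimes\mathbb Q$. For $0\le k\le m$ these classes are linearly independent. Thus $K^0_{\widehat K}(M_m)^-$ has rank at least $m+1$, and any large $m$ will do.

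(3) We must show that $G$ satisfies the Baum--Connes conjecture with coefficients in $A$. We use three results of Chabert, Echterhoff and Nest \cite{CEN}. First, a group whose group of components is amenable satisfies the conjecture for every action on the compact operators (Theorem 1.2). This applies to $N$, because $N/N^0$ is discrete and normal in the connected group $G/N^0$, and so is abelian. Second, for a type I algebra on whose spectrum $G$ acts transitively, the conjecture is equivalent to the conjecture for a stabilizer acting on the corresponding algebra of compact operators (\S2). So $G$ satisfies it for the restriction of $A$ to each fiber of $P$. Third, for a connected group acting fiberwise on a continuous field over a complex of the stated kind, the conjecture passes from the fibers to the algebra of sections (Proposition 3.1).
\end{proof}

Together with Theorem \ref{T:main}, this determines the structure groups for which T-duality needs no hypothesis on the gerbe.

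\begin{cor}[\textbf{T-duality for all gerbes}]\label{C:all}
For a connected Lie group $Q$ the following are equivalent.
\begin{enumerate}
\item Every gerbe on every proper $Q$-space has a T-dual.
\item Every gerbe on $Q$ has a dual.
\item $L$ is a torus, and either $\dim(\lf\cap\ssf)\le1$ or $\dim L\le2$.
\end{enumerate}
These conditions hold for every connected solvable $Q$.
\end{cor}
\begin{proof}
Integral classes span $H^3(Q;\Rb)$. So by Theorem \ref{T:main}, (2) says that every invariant $3$-form on $\lf$ satisfies \eqref{E:c}. The Cartan $3$-form violates \eqref{E:c} unless $L$ is a torus. If $L$ is a torus, some form violates it exactly when $\dim\wf\ge2$ and $\dim\tf\ge3$. Thus (2) and (3) are equivalent. If they hold, every gerbe on a proper $Q$-space is $G_Q$-equivariant and $G_Q$ is contractible, which gives (1). Finally (1) contains (2).
\end{proof}

\begin{example}
The corollary applies to the product of $SL_2(\Rb)$ with any connected solvable group. The group $Q=SL_2(\Rb)\times SL_2(\Rb)\times\Tb$ is homotopy equivalent to a $3$-torus, but no nonzero gerbe on it has a dual. For compact $Q$ we have $\wf=0$, and a gerbe has a dual exactly when every $H_p$ pulls back to zero on $L'$. In particular a gerbe on a principal $SU(2)$-bundle has a dual exactly when it is trivial on the fibers.
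\end{example}

\section{Canonical T-duals for tori}\label{S:canonical}

From now on $Q=T=V/\Lambda$ is a torus and $G=G_T$ is the group of Example \ref{X:torus}. Every $T$-space $P$ is proper. Write $\varpi:G\ltimes P\to V\ltimes P$ for the projection. The passage from $V$ to $G$ removes the obstruction to lifting a gerbe. We now show that it also removes the ambiguity in the lifts to $V$.

\begin{thm}[\textbf{Canonical T-duals}]\label{T:canonical}
For every $T$-space $P$ there is a homomorphism
\[ \tau:H^3(P;\Zb)\to\Br(G\ltimes P), \]
natural for equivariant maps, such that $(G\ltimes P,\tau(H))$ is a T-dual of $(P,H)$. If $\tau_V\in\Br(V\ltimes P)$ is any class restricting to $H$, then $\tau(H)=\varpi^*\tau_V$.
\end{thm}
\begin{proof}
We first show that
\begin{equation}\label{E:H2}
\varpi^*:H^2(V\ltimes P;\uR)\to H^2(G\ltimes P;\uR)\quad\text{is zero.}
\end{equation}
By Lemma \ref{L:average} we may replace $P$ by $T\times P$. The two groupoids are then Morita equivalent to the trivial bundles of groups $\Lambda\times P$ and $N\times P$. We have $H^2(\Lambda\times P;\uR)=\Ex^2V^*\otimes C(P,\Rb)$, so \eqref{E:H2} follows from Lemma \ref{L:kill}.

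Compute cohomology with the Godement resolutions on the nerve. The resulting complexes are exact in the coefficient sheaf and functorial in the groupoid, and they contain the continuous cochains. Let $z$ be an integral cocycle representing the lift of $H$ to $V\ltimes P$. The form $h_p\in\Ex^3V^*$ is locally constant in $p$, so
\[ \eta(v_1,v_2,v_3;p)=\tfrac16h_p(v_1,v_2,v_3) \]
is a continuous cocycle on $V\ltimes P$. By \eqref{E:local} and Lemma \ref{L:cover}, $[\eta]$ and $o_V(H)$ have the same pullback to $V\ltimes(T\times U)$ for small open sets $U$. They are therefore equal, by Lemma \ref{L:average}. Choose a real $2$-cochain $u$ with
\[ z=\eta+\delta u. \]
On $G\ltimes P$ the cocycle $\eta$ has a preferred primitive. Define
\[ \psi\big((b,v),(b',v');p\big)=\tfrac13h_p(v\wedge b'). \]
The value of $\delta\psi$ on three elements $(b,v),(b',v'),(b'',v'')$ is $\frac13h_p$ applied to
\[ v'\wedge b''-(v+v')\wedge b''+v\wedge(b'+b''+\tfrac12v'\wedge v'')-v\wedge b'=\tfrac12v\wedge v'\wedge v''. \]
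Thus $\delta\psi=\varpi^*\eta$, and $\delta(\varpi^*u+\psi)=\varpi^*z$ is integral. Put
\begin{equation}\label{E:tau}
\tau(H)=[\,\ee(\varpi^*u+\psi)\,]\in H^2(G\ltimes P;\uT).
\end{equation}
Its Dixmier--Douady class is $[\varpi^*z]$, so it restricts to $H$. It gives a T-dual by Theorem \ref{T:K}(1).

If $(z',u')$ is another choice, then $z'=z+\delta y$ with $y$ integral, and $u'-u-y$ is a real cocycle on $V\ltimes P$. By \eqref{E:H2}, $\tau(H)$ is independent of the choice. Additivity and naturality follow, since choices can be added and pulled back.

Finally, suppose $\tau_V$ is given. Then every $h_p$ is zero, so $\eta$ and $\psi$ vanish. Write $\tau_V=[\ee(u)]$ and take $z=\delta u$. Formula \eqref{E:tau} gives $\tau(H)=\varpi^*\tau_V$.
\end{proof}

\section{Torus bundles over stacks}\label{S:stacks}

Over a general base there is one further obstruction, because translations may change the class of a gerbe. For example, let $\Hc=\Tb\times\Zb^2$ be the trivial bundle of groups over the circle, on which $\Tb$ acts by translation. The cocycle $\sigma_t(m,n)=t^{m_1n_2}$ has different classes on different isotropy groups, so no extension of $\Tb$ can make it equivariant. We show that this is the only kind of obstruction.

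For a $T$-groupoid $\Hc$, let $a_V,\pr:V\times\Hc\to\Hc$ be the action and the projection, with $V$ regarded as a space. We call a gerbe $\sigma$ on $\Hc$ \textbf{translation invariant} if $a_V^*\sigma=\pr^*\sigma$ in $\Br(V\times\Hc)$. This is an equality of classes, with no coherence condition.

\begin{thm}[\textbf{T-duality over stacks}]\label{T:stack}
Let $\sigma$ be a gerbe on an arbitrary $T$-groupoid $\Hc$. The following are equivalent.
\begin{enumerate}
\item[(a)] $(\Hc,\sigma)$ has a dual.
\item[(b)] $\sigma$ is $G_T$-equivariant, and so has a T-dual.
\item[(c)] $\sigma$ is translation invariant.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (b) implies (a). Assume (a), and by Lemma \ref{L:Lie} let $\sigma$ be equivariant for a simply connected Lie extension $G'$. The induced homomorphism $G'\to V$ has a continuous section, given by a product of one-parameter subgroups. Such a section is an isomorphism between the two functors $V\times\Hc\to\Hc\subset G'\ltimes\Hc$ defined by $\pr$ and $a_V$. This gives (c).

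Now assume (c), and let $H\in H^3(\Hc;\Zb)$ be the Dixmier--Douady class of $\sigma$.

\smallskip\noindent\underline{Step 1}\ \ We show that $o_G(H)=0$. By Lemma \ref{L:average} it is enough to show that $o_G(a^*H)=0$ on $G\ltimes(T\times\Hc)=(G\ltimes T)\times\Hc$. Write $T$ as a product of circles $S_i$, with corresponding basis $x_i$ of $H^1(T;\Zb)$. The K\"unneth formula gives
\[ a^*H=\sum_Ix_I\times H_I,\qquad H_I\in H^{3-|I|}(\Hc;\Zb), \]
where $x_I$ runs through the monomials in the $x_i$. By uniqueness of integral lifts,
\[ o_G(a^*H)=\sum_Io_G(x_I)\times (H_I)_\Rb, \]
where $(H_I)_\Rb$ is the image of $H_I$ in $H^*(\Hc;\uR)$. For $|I|\ge2$ we have $o_G(x_I)=0$ by Lemma \ref{L:kill}. For $I=\emptyset$ we have $H_I=H$, and $H_\Rb=0$ by \eqref{E:exp}.

For $I=\{i\}$, consider the gerbe $a^*\sigma-\pr^*\sigma$ on $S_i\times\Hc$. Its Dixmier--Douady class is $x_i\times H_i$. Cover $S_i$ by two open arcs $J$ and $J'$ whose intersection has two components. By (c) the gerbe vanishes over each arc, so it is the Mayer--Vietoris boundary of a class in $H^1((J\cap J')\times\Hc;\uT)$. With integer coefficients this boundary map is
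\[ H^2(\Hc;\Zb)^2\to H^3(S_i\times\Hc;\Zb),\qquad (y,y')\mapsto\pm x_i\times(y-y'). \]
Hence $H_i$ is a difference of two Chern classes of elements of $H^1(\Hc;\uT)$, and $(H_i)_\Rb=0$. Every term of the sum is now zero.

\smallskip\noindent\underline{Step 2}\ \ By Step 1 and \eqref{E:exp} there is a $G$-equivariant gerbe $\sigma'$ with Dixmier--Douady class $H$. Then $\sigma-\sigma'=[\ee(\beta)]$ for a continuous real $2$-cocycle $\beta$ on $\Hc$, and it remains to show that this gerbe is equivariant.

Both $\sigma$ and $\sigma'$ are translation invariant. So $[a_V^*\beta-\pr^*\beta]$ is the image of a class in $H^2(V\times\Hc;\Zb)=\pr^*H^2(\Hc;\Zb)$. It is thus a pullback by $\pr$. It vanishes on $\{0\}\times\Hc$, so it is zero. Integrating a continuous primitive over a fundamental parallelepiped for $\Lambda$, we see that $\beta$ is cohomologous to its average $\bar\beta$ over $T$. Since $\bar\beta$ is invariant, the formula
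\[ \big((g,\gamma),(g',\gamma')\big)\longmapsto\bar\beta(\gamma,g\gamma') \]
defines a cocycle on $G\ltimes\Hc$ which extends it.
\end{proof}

\section{Conclusion}

For proper actions of connected Lie groups, and for tori over any base, the existence of a dual in the sense of Definition \ref{D:dual} is now decided. Three cases lie outside our results. We have no criterion for nonproper actions of a noncompact group $Q$, where Lemma \ref{L:average} is not available. The converse in Theorem \ref{T:K} concerns connected Lie extensions only. Finally, the gerbes excluded by Theorem \ref{T:main}, such as the basic gerbe on $SU(2)$, cannot be dualized along the whole group by any locally compact extension. A dual for them would require groups which are not locally compact, together with a replacement for the crossed product.

\appendix
\section{Comparison with noncommutative and nonassociative tori}

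We describe the canonical dual of Theorem \ref{T:canonical} over one fiber. Take $P=T$ and let $h$ be the form of $H$. The groupoid $G\ltimes T$ is equivalent to the group $N=\Ex^2V\times\Lambda$, and \eqref{E:tau} restricts to the cocycle
\[ \omega\big((b,m),(b',m')\big)=\ee\big(u(m,m')+\tfrac13h(m\wedge b')\big). \]
Here $u$ is a normalized real $2$-cochain on $\Lambda$ for which $\delta u+\frac16h$ is integer valued. The dual algebra is Morita equivalent to the twisted group algebra $C^*(N,\omega)$.

The cocycle $\omega$ is trivial on the central subgroup $\Ex^2V$. Conjugation by $(0,m)$ multiplies the unitary corresponding to $b\in\Ex^2V$ by $\ee(\frac13h(m\wedge b))$. The Fourier transform in $b$ therefore presents $C^*(N,\omega)$ as a twisted crossed product of $C_0(\Ex^2V^*)$ by $\Lambda$, in which $m$ acts by translation by $\frac13h(m,\cdot,\cdot)$.

If $H=0$ the translations are trivial, and the algebra is the field of all noncommutative tori $A_\vartheta$ with $\vartheta\in\Ex^2V^*$. These are, up to Morita equivalence, the various Mathai--Rosenberg duals of $T$. The canonical dual avoids a choice among them by containing them all.

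If $H\ne0$ the lattice moves the parameter $\vartheta$, so one cannot restrict to a single value of it. The $3$-form which is the associator in \cite{BHM1} appears here as an action on the space of parameters. The two duals are different objects. For example, if $v\mapsto h(v,\cdot,\cdot)$ is injective, then the action is free and proper and $C^*(N,\omega)$ has continuous trace. In all cases Theorem \ref{T:K} gives
\[ K^*(T,H)\simeq K_{*+n(n+1)/2}\big(C^*(N,\omega)\big),\qquad n=\dim T. \]

\end{document}
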